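\documentclass[aps,twocolumn,prl,amssymb,amsmath]{revtex4}

\newcommand{\tr}{{\rm Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mN}{{\mathcal N}}
\newcommand{\mR}{{\mathcal R}}
\newcommand{\mJ}{{\mathcal J}}

\begin{document}

\title{Witnessing the quantum discord of an unknown state with a nearly optimal number of copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single observable on four copies is known to have a vanishing expectation value exactly on the states without quantum discord. Resolving that expectation value, however, consumes many copies. We show that of order $d_A^{3/2}d_B/\epsilon^2$ copies are necessary, and up to logarithmic factors sufficient, to decide whether an arbitrary unknown $d_A\times d_B$ state has zero discord or lies at trace distance at least $\epsilon$ from all such states. For two qudits this is $d^{5/2}$, against $d^4$ for tomography. The test uses a resummed witness whose leading term is the four-copy observable. We also prove that the four-copy observable itself bounds the distance to the zero-discord states, with optimal powers of both dimensions.
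\end{abstract}

\maketitle

The correlations of a separable state need not be classical. Their quantum part is captured by the {\it quantum discord} of Ollivier and Zurek \cite{discord1} and of Henderson and Vedral \cite{discord2}. Discord is present in mixed-state quantum computation \cite{Datta} and obstructs local broadcasting \cite{broadcast}, among many other roles \cite{review}. It is therefore natural to ask how much it costs to find out whether a given source produces it.

For a state $\varrho$ of a $d_A\times d_B$ system the discord is
\begin{equation}
D_A(\varrho)=\min\sum_i p_iS(\varrho_{B|i})+S(\varrho_A)-S(\varrho).
\end{equation}
Here $S$ is the von Neumann entropy, and one minimizes over positive operator valued measures (POVMs) on $A$, whose outcome $i$ occurs with probability $p_i$ and leaves $B$ in the state $\varrho_{B|i}$. The discord vanishes exactly on the states
\begin{equation}\label{zs}
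\chi=\sum_k p_k|k\rangle\langle k|\otimes\varrho_k^B,
\end{equation}
with $\{|k\rangle\}$ some orthonormal basis. These states have measure zero \cite{almost}, so a finite experiment needs a margin. Let $\delta(\varrho)=\min_\chi\frac12\|\varrho-\chi\|_1$, and let $\mN(\epsilon)$ be the least number of copies on which some measurement decides between $\delta=0$ and $\delta\ge\epsilon$, with error probability at most $1/3$ for every such state.

For known states Daki\'c {\it et al.} \cite{dakic} reduced Eq.(\ref{zs}) to a commutativity condition. For unknown $2\times d$ states Zhang {\it et al.} \cite{zhang} found a perfect four-copy witness, and Girolami and Adesso \cite{girolami} gave an observable lower bound on the geometric discord. The work closest to ours is that of Yu, Zhang, Chen, and Oh \cite{yu}, whose four-copy observable $W$ satisfies $\tr(W\varrho^{\otimes4})=0$ if and only if $D_A(\varrho)=0$, in all dimensions. Related invariants have recently been applied to sets of states \cite{wang}. The criterion of Ref.~\cite{yu} presupposes an exact expectation value and does not determine $\mN(\epsilon)$. Meanwhile the cost of testing other properties has been found: about $d_Ad_B/\epsilon^2$ copies for being maximally mixed \cite{ow} or a product state \cite{nyu}, with optimal product tests now known in other distances too \cite{svet}. For zero discord, where the basis in Eq.(\ref{zs}) is unknown, the best general bound that we know of in the literature is the $O(d_A^2d_B^2/\epsilon^2)$ of tomography \cite{tomo}.

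In this Letter we determine $\mN(\epsilon)$ up to logarithmic factors, simultaneously in $d_A$, $d_B$, and $\epsilon$. We construct a witness whose noise is controlled without any assumption on the state, and we prove that no collective measurement does substantially better.

Write $a=d_A$, $b=d_B$, and $m=b^2$. With an orthonormal basis $\{G_\mu\}$ of Hermitian operators on $B$ we expand $\varrho=\sum_{\mu=1}^mX_\mu\otimes G_\mu$. We denote by $\|\cdot\|$ the Hilbert-Schmidt or Euclidean norm. An index $\mu$ suppressed in a squared norm is summed over, so that $\|X\|^2=\tr\varrho^2\le1$. The letters $c,C$ stand for positive universal constants. The witness of Ref.~\cite{yu} measures
\begin{equation}
f=\sum_{\mu,\mu'}\|[X_\mu,X_{\mu'}]\|^2=-2\tr(W\varrho^{\otimes4})\le4 .
\end{equation}
Our idea is to replace the commutator by its bounded counterpart in the unitary group. Let $U(\xi)=e^{i\xi\cdot X}$, let $\gamma_s$ be the centered Gaussian density on $\mathbb R^m$ with variance $s$ per coordinate, and put
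\begin{equation}\label{g}
g(s)=\E\,\|U(\xi)U(\eta)-U(\xi+\eta)\|^2 ,
\end{equation}
with $\xi,\eta$ drawn independently from $\gamma_s$. It vanishes on the states (\ref{zs}). For Hermitian $Y,Z$ the $u$-derivative of $e^{-iu(Y+Z)}e^{iuY}e^{iuZ}$ has norm at most $u\|[Y,Z]\|$, whence
\begin{equation}\label{gf}
g(s)\le s^2f/4\le s^2 .
\end{equation}

As a function of $\varrho$, $g(s)$ is entire. Its Taylor series is $\sum_k\tr(W_k\varrho^{\otimes k})$, with $W_k$ Hermitian and symmetric in the $k$ copies, and the lowest term is $s^2f/4$. To measure the whole series we draw a Poisson number $n$ of copies, of mean $\nu$, and measure on them the single observable
\begin{equation}\label{obs}
\hat g(s)=\sum_{k\le n}\nu^{-k}\sum_{i_1,\ldots,i_k\ {\rm distinct}}(W_k)_{i_1\ldots i_k},
\end{equation}
whose mean is $g(s)$. We shall prove the following.

{\it Theorem } For all $d_A,d_B\ge2$ and $0<\epsilon\le1/100$,
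\begin{equation}
c\,\frac{d_A^{3/2}d_B}{\epsilon^2}\le\mN(\epsilon)\le
C\,\frac{d_A^{3/2}d_B}{\epsilon^2}\sqrt{\ln d_A}\,\ln^2\frac{d_Ad_B}{\epsilon}.
\end{equation}
The upper bound is achieved by measuring linear combinations of the observables (\ref{obs}).

The upper bound rests on four lemmas, three for the signal and one for the noise. The link between $g$ and $\delta$ is the {\it spread}
\begin{equation}\label{v}
v=\inf\sum_{i,\mu}\tr\left[M_i(X_\mu-z_{i\mu})^2\right]\le1 ,
\end{equation}
where the infimum runs over POVMs $\{M_i\}$ on $A$ and labels $z_i\in\mathbb R^m$. The best labels are $z_{i\mu}=\tr(M_iX_\mu)/\tr M_i$. They are bounded and can be rounded to a fine grid, so continuous POVMs give the same infimum.

{\it Lemma 1 } We have $\delta\le11\sqrt{abv}$. Moreover $\varrho\le\sigma\otimes I$ for some $\sigma\ge0$ with $\tr\sigma\le1+\sqrt{abv}$.

{\it Proof } By taking limits it suffices to treat the case in which $v$ is the value of the sum (\ref{v}) for a rank-one POVM $M_i=|\psi_i\rangle\langle\psi_i|$ with its best labels. We round this POVM to a basis by the sampling procedure for determinantal processes \cite{hkpv}. Start from $Q_a=I$. Given a projector $Q_r$ of rank $r$, choose $i$ with probability $\|Q_r\psi_i\|^2/r$, let $|r\rangle$ be $Q_r\psi_i$ normalized, and set $Q_{r-1}=Q_r-|r\rangle\langle r|$. The conditional mean of $|r\rangle\langle r|$ is $Q_r/r$, so $\E Q_r=(r/a)I$.

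Put $\alpha_r=\E\|Q_{r-1}X|r\rangle\|^2$ and $\beta_r=\E\|Q_rXQ_r^\perp\|^2$. Since $Q_{r-1}X|r\rangle=Q_{r-1}(X-z_i)|r\rangle$ and
\[
Q_r(X-z_i)Q_r\psi_i=Q_r(X-z_i)\psi_i-Q_rXQ_r^\perp\psi_i ,
\]
the triangle inequality gives
\begin{equation}\label{al}
\alpha_r\le\frac1r\left(\sqrt{rv/a}+\sqrt{\beta_r}\right)^2 .
\end{equation}
Also $\beta_a=0$ and
\[
\beta_{r-1}=\Big(1-\frac1r\Big)\beta_r+\alpha_r\le\beta_r+\frac va+2\sqrt{\frac{v\beta_r}{ar}} .
\]
Summing, we find $\beta\le v+4\sqrt{v\beta}$ for $\beta=\max_r\beta_r$. Thus $\sqrt\beta\le(2+\sqrt5)\sqrt v$, and $\alpha_r\le28v/r$ by Eq.(\ref{al}). The part of $\varrho$ removed by dephasing in the basis $\{|r\rangle\}$ is $\sum_rQ_{r-1}\varrho\,|r\rangle\langle r|$ plus its adjoint. The $r$-th term has rank at most $b$ and mean squared norm $\alpha_r$. Hence $\delta\le\sum_r\sqrt{b\alpha_r}\le11\sqrt{abv}$.

Next, $z_i\cdot G=\tr_A(M_i\varrho)/\tr M_i$ is positive. So $\varrho'=\sum_iM_i\otimes z_i\cdot G$ is a state with $\varrho'\le\varrho'_A\otimes I$. The components of $\Delta=\varrho-\varrho'$ are $\sum_i(X_\mu-z_{i\mu})|\psi_i\rangle\langle\psi_i|$, and $\sum_i|i\rangle\langle\psi_i|$ is an isometry, so $\|\Delta\|^2\le v$. Every positive operator obeys $Y\le b\,\tr_BY\otimes I$. Taking $Y=\Delta^2$ and using the monotonicity of the square root, we see that $\sigma=\varrho'_A+(b\,\tr_B\Delta^2)^{1/2}$ has the required properties.\hfill Q.E.D.

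To produce a POVM of small spread we use a random walk. Draw $\xi_1,\ldots,\xi_L$ independently from $\gamma_{t/L}$, let $A_L=U(\xi_1)\cdots U(\xi_L)$, and define
\begin{equation}\label{u}
u_t(k)=\lim_{L\to\infty}\E\Big[A_L\,\Big|\,\sum_l\xi_l=k\Big].
\end{equation}
The conditioned $\xi_l$ equal $k/L$ plus variables whose law does not depend on $k$. By Duhamel's formula the conditional means and all their partial derivatives in $k$ therefore have operator norm at most 1. After multiplication by $\gamma_t$ their Fourier transforms are $(\E e^{i\xi_1\cdot(X-x)})^L\to e^{-t(X-x)^2/2}$, where $(X-x)^2=\sum_\mu(X_\mu-x_\mu)^2$. By the Arzel\`a-Ascoli theorem the limit (\ref{u}) exists, obeys the same bounds, and satisfies
\begin{equation}\label{ft}
u_t(k)\gamma_t(k)=\int\frac{dx}{(2\pi)^m}\,e^{ik\cdot x}e^{-t(X-x)^2/2}.
\end{equation}
In particular $u_t(-k)=u_t(k)^\dagger$. We measure the failure of $u_t$ to be unitary by
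\begin{equation}
w(t)=\tr(I-P_t),\quad P_t=\int u_t^\dagger u_t\,\gamma_t\,dk\le I .
\end{equation}

{\it Lemma 2 } $\sqrt{w(t)}\le\sum_{j\ge1}\sqrt{2^{j-1}g(t/2^j)}$.

{\it Proof } Couple the walks so that $A_L$ arises from $A_{2L}$ by adding consecutive increments in pairs. With $\xi,\eta$ drawn from $\gamma_{t/2L}$ let $\Phi(Y)=\E\,[U(\xi)U(\eta)]^\dagger\,Y\,U(\xi+\eta)$. This map is a Hilbert-Schmidt contraction, and the substitution $(\xi,\eta)\to(-\eta,-\xi)$ shows that it is self-adjoint. Because $1-y^L\le L(1-y)$ on $[-1,1]$,
\[
\E\|A_{2L}-A_L\|^2=2\tr[I-\Phi^L(I)]\le L\,g(t/2L).
\]
Now $w(t)$ is the limit of the mean squared distance between $A_L$ and its conditional mean. That distance is at most $\E\|A_L-A_1\|^2$, since $A_1$ is a function of $\sum_l\xi_l$. The triangle inequality finishes the proof.\hfill Q.E.D.

{\it Lemma 3 } If $w(t)\le1/2$, then $v\le C\sqrt{w(t)\,a\ln a}\,/t$.

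{\it Proof } We build a weak joint measurement of all the $X_\mu$, repeat it, and bound the remaining variance by an entropy.

{\it (i) One measurement.} Let $D_\mu=\partial/\partial k_\mu-iX_\mu$. By Eq.(\ref{ft}) we have $\partial_s(u_s\gamma_s)=\frac12D^2(u_s\gamma_s)$, that is, $\partial_su_s=\frac12D^2u_s+\nabla\ln\gamma_s\cdot Du_s$. Integration by parts gives
\begin{equation}
w'(s)=\int\|Du_s\|^2\gamma_s\,dk\ge0 .
\end{equation}
Fix $s\in[t/2,t]$ with $r^2:=w'(s)\le2w(t)/t$, and write $P=P_s$. Then $P\ge I/2$, because $w(s)\le1/2$. Let $K(x)$ and $R_\mu(x)$ be the unitary Fourier transforms, with kernel $e^{-ik\cdot x}$, of $u_s\sqrt{\gamma_s}$ and $-i(D_\mu u_s)\sqrt{\gamma_s}$. They are Schwartz functions, $K$ is Hermitian, $\int K^2dx=P$, and
\begin{equation}\label{one}
\frac1{2s}\frac{\partial K}{\partial x_\mu}=(X_\mu-x_\mu)K+R_\mu .
\end{equation}
In the rest of this proof squared norms include integration over the variables $x$. Thus $\|R\|=r$. Subtracting the adjoint of Eq.(\ref{one}) gives $\|[X,K]\|\le2r$.

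{\it (ii) Repetition.} Put $K_0=P^{1/2}$ and
\[
K_N=K(x_1)P^{-1/2}K(x_2)\cdots P^{-1/2}K(x_N).
\]
Both $K_N^\dagger K_N$ and $K_NK_N^\dagger$ integrate to $P$. Hence norms are preserved by multiplication with $K_NP^{-1/2}$ on the left, or $P^{-1/2}K_N$ on the right, in new variables.

Let $\tilde K=P^{-1/4}KP^{-1/4}$ and $\tilde X_\mu=P^{1/4}X_\mu P^{1/4}$. The map $\Psi(Y)=\int\tilde KY\tilde Kdx$ is self-adjoint, preserves positivity, and fixes $P^{1/2}>0$. Its spectrum therefore lies in $[-1,1]$. Expanding $E_N=\|[X,K_N]\|^2$ gives
\[
E_N-E_0=2\sum_\mu\tr\big[\tilde X_\mu(\tilde X_\mu-\Psi^N\tilde X_\mu)\big].
\]
It follows that $0\le E_N-E_0\le N(E_1-E_0)$. So $E_0\le4r^2$, and $E_N\le4Nr^2$ for $N\ge1$.

Now apply $\partial_\mu=\sum_p\partial/\partial x_{p\mu}$ to $K_N$ and use Eq.(\ref{one}) in each factor. In the $p$-th term the remainder $R$ contributes norm $r$. We move $X$ to the far left by
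\begin{eqnarray*}
&&K_{p-1}P^{-1/2}XP^{1/2}-XK_{p-1}\\
&&\qquad=K_{p-1}P^{-1/2}[X,P^{1/2}]-[X,K_{p-1}],
\end{eqnarray*}
which costs at most $\sqrt{E_0}+\sqrt{E_{p-1}}$ in norm. With $T=Ns$ and $\bar x=\sum_px_p/N$ we obtain
\begin{equation}\label{many}
\frac{\partial_\mu K_N}{2T}=(X_\mu-\bar x_\mu)K_N+\mR_\mu,\quad\|\mR\|\le5\sqrt Nr .
\end{equation}

{\it (iii) Entropy.} This step adapts the relation between information and estimation in Gaussian noise \cite{gsv}, and spends the entropy of $A$ in the manner of Ref.~\cite{bh}. For $\tau>0$ let
\[
M(y)=\int K_NK_N^\dagger\,\gamma_\tau(y-\bar x)\,dx_1\cdots dx_N .
\]
Write $p=\tr M$, $\omega=M/p$, $Y_\mu=X_\mu-\tr(\omega X_\mu)$, and
\begin{eqnarray*}
v_\tau&=&\sum_\mu\int\tr(MY_\mu^2)\,dy,\\
\mJ_\tau&=&\int p\,\tr(\nabla\omega\cdot\nabla\ln\omega)\,dy .
\end{eqnarray*}
We can compute $\nabla_\mu M$ either by differentiating the Gaussian, or by integrating by parts and using Eq.(\ref{many}). Combining the two expressions eliminates $\bar x$:
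\begin{eqnarray}
\Big(\tau+\frac1{4T}\Big)\nabla_\mu M&=&\frac12\{X_\mu-y_\mu,M\}\nonumber\\
&&+\frac12\int(\mR_\mu K_N^\dagger+{\rm h.c.})\,\gamma_\tau .\quad\label{stein}
\end{eqnarray}
The logarithmic mean never exceeds the arithmetic mean, so the Cauchy-Schwarz inequality in the eigenbasis of $\omega$ gives
\[
|\tr(Y_\mu\nabla_\mu\omega)|^2\le\tr(\omega Y_\mu^2)\,\tr(\nabla_\mu\omega\nabla_\mu\ln\omega).
\]
Multiply Eq.(\ref{stein}) by $Y_\mu$, take the trace, sum, and integrate. Since $\tr(\omega Y_\mu)=0$, the anticommutator yields $v_\tau$ and the left side is at most $(\tau+1/4T)\sqrt{v_\tau\mJ_\tau}$. The last term has modulus at most $\sqrt{v_\tau}\|\mR\|$. Therefore
\begin{equation}\label{vt}
\sqrt{v_\tau}\le\Big(\tau+\frac1{4T}\Big)\sqrt{\mJ_\tau}+5\sqrt Nr .
\end{equation}

The entropy $h(\tau)=-\int\tr(M\ln\omega)\,dy$ lies in $[0,a\ln a]$. From $\partial_\tau M=\frac12\nabla^2M$ we get the de Bruijn identity
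\[
h'(\tau)=-\frac12\int\tr(\nabla^2M\,\ln\omega)\,dy=\frac12\mJ_\tau .
\]
These operations are legitimate because $M$ is a Schwartz function bounded below by a Gaussian times $I$, so that $\ln\omega$ grows at most quadratically. Hence some $\tau\le1/(4T)$ has $\mJ_\tau\le8Ta\ln a$.

For this $\tau$ use the POVM $P^{-1/2}M(y)P^{-1/2}$, with labels $\tr(\omega X)$, in Eq.(\ref{v}). We have $YP^{-1/2}=P^{-1/2}Y+[X,P^{-1/2}]$ and $[X,P^{-1/2}]P^{1/2}=P^{-1/2}[P^{1/2},X]$, so
\[
\sqrt v\le\sqrt{2v_\tau}+\sqrt{2E_0}\le2\sqrt{\frac{a\ln a}{Ns}}+10\sqrt Nr .
\]
Take $N=\lceil\sqrt{a\ln a/w(t)}\,\rceil$, or let $N\to\infty$ if $w(t)=0$.\hfill Q.E.D.

We turn to the noise. The observable (\ref{obs}) is a Poissonized sum of quantum U-statistics \cite{guta}. Such statistics were used for testing in Ref.~\cite{bow}, and their variance was bounded through derivatives in Ref.~\cite{cgw}. The point of the next lemma is that it contains no explicit dimension.

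{\it Lemma 4 } Suppose that $\varrho\le\sigma\otimes I$ with $\tr\sigma\le\kappa$, and that $q=72s\kappa/\nu\le1/2$. Then ${\rm Var}\,\hat g(s)\le4q\,g(s)+8q^2$.

{\it Proof } Note that $\kappa\ge1$. Let $g^{(j)}$ be the operator on $j$ copies for which $\tr[g^{(j)}Z_1\otimes\cdots\otimes Z_j]$ is the derivative of $g$ at $\varrho$ along $Z_1,\ldots,Z_j$, and let $\|Y\|_\varrho^2=\tr(\varrho^{\otimes j}Y^\dagger Y)$. In the square of Eq.(\ref{obs}) a $k$-tuple and a $k'$-tuple can share $j$ copies in $\binom kj\binom{k'}jj!$ ways. The copies can be chosen in $\nu^{k+k'-j}$ ways on average, and those not shared are traced against $\varrho$. This gives the analogue of the Poisson chaos expansion \cite{last},
\begin{equation}\label{var}
{\rm Var}\,\hat g=\sum_{j\ge1}\frac{\|g^{(j)}\|_\varrho^2}{j!\,\nu^j}.
\end{equation}
Absolute convergence is checked at the end.

Put $(\zeta_1,\zeta_2,\zeta_3)=(\xi,\eta,-\xi-\eta)$ and $\Omega=U(\zeta_1)U(\zeta_2)U(\zeta_3)$. Then $g=\E\|\Omega-I\|^2=2a-2\E\tr\Omega$, the last mean being real by the substitution used in Lemma 2. By Duhamel's formula a $j$-th derivative of $\tr\Omega$ with respect to the exponents $\zeta_\alpha\cdot X$, along $Y_1,\ldots,Y_j$, is $i^j$ times an average of traces in which the $Y$'s alternate with unitaries. Each such trace is the trace of $Y_1\otimes\cdots\otimes Y_j$ against a unitary. Since $\zeta\cdot X=\tr_B(\varrho\,\zeta\cdot G)$, we find
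\begin{equation}\label{der}
g^{(j)}=-2\sum_{\alpha\in\{1,2,3\}^j}\E\Big[O_\alpha\otimes\bigotimes_{p=1}^j\zeta_{\alpha_p}\cdot G\Big],
\end{equation}
where $O_\alpha(\xi,\eta)$ acts on $A^{\otimes j}$ and $\|O_\alpha\|_\infty\le1$.

Expand the product of the $j$ Gaussian variables by Wick's theorem. Each contraction yields a scalar of modulus at most $2s$ times the swap $\sum_\mu G_\mu\otimes G_\mu$. The swaps are unitary and drop out of $\|\cdot\|_\varrho$. If $r$ variables are uncontracted, what remains is
\[
\Theta=\sum_{\vec\mu}O_{\vec\mu}\otimes G_{\mu_1}\otimes\cdots\otimes G_{\mu_r},\quad O_{\vec\mu}=\E[O_\alpha h_{\vec\mu}],
\]
with $h_{\vec\mu}$ their Wick product. The Gram matrix of the $h_{\vec\mu}$ is a sum of $r!$ permutation matrices with coefficients of modulus at most $(2s)^r$. Bessel's inequality thus gives
\begin{equation}\label{bessel}
\sum_{\vec\mu}O_{\vec\mu}^\dagger O_{\vec\mu}\le r!\,(2s)^r\,\E\,O_\alpha^\dagger O_\alpha .
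\end{equation}
Bound $\varrho$ by $\sigma\otimes I$ on these $r$ copies and use the orthonormality of the $G_\mu$. We get $\|\Theta\|_\varrho^2\le r!(2s\kappa)^r$. There are at most $\binom jr\sqrt{(j-r)!}$ contraction patterns for each $r$, and $\sum_r\binom jr\sqrt{(j-r)!\,r!}\le2^j\sqrt{j!}$. Including the $3^j$ values of $\alpha$,
\begin{equation}\label{dj}
\|g^{(j)}\|_\varrho^2\le4\,j!\,(72s\kappa)^j .
\end{equation}
For $j=1$ the operator $O_\alpha$ is $i$ times an average of unitary conjugates of $\Omega$. As $\E\zeta_\alpha=0$ we may replace it by $O_\alpha-iI$, whose operator norm is at most $\|\Omega-I\|$. By Eq.(\ref{bessel}) the bound (\ref{dj}) then gains a factor $g$. Summing Eq.(\ref{var}) gives the claim.

Finally, at $\varrho=0$ the $O_\alpha$ are constant, and only complete contractions survive in Eq.(\ref{der}). So $\|W_k\|_\infty$ is at most the $k$-th Taylor coefficient of $\phi(y)=2e^{9sy^2}$. The series rearranged in Eq.(\ref{var}) is thus dominated by $\sum_j\phi^{(j)}(1)^2/(j!\nu^j)$. Cauchy's estimate with radius $\sqrt{j/(36s)}$ bounds its terms by $4e^{36s}(36es/\nu)^j$, which is summable since $\nu\ge144s$.\hfill Q.E.D.

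{\it Proof of the upper bound } For $l=0,1,\ldots$ define
\begin{equation}
F_l=\sum_{k=-l-6}^{l-1}2^{-k}g(2^k),\qquad\theta_l=\frac{2^{-l}}{5(l+3)} .
\end{equation}
Apply Lemma 2 with $t=2^l$, using the Cauchy-Schwarz inequality for these $2l+6$ scales and Eq.(\ref{gf}) for the smaller ones. This gives $\sqrt{w(2^l)}\le\sqrt{(l+3)2^lF_l}+1/4$. So $F_l\le\theta_l$ implies $w(2^l)\le1/2$, and by Lemma 3
\begin{equation}\label{imp}
F_l\le\theta_l\quad\Longrightarrow\quad v\le C_12^{-l}\sqrt{a\ln a}
\end{equation}
for a universal $C_1\ge1$. Let $L$ be the least integer with $2^L\ge122\,C_1ab\sqrt{a\ln a}/\epsilon^2$. For each $l\le L$ take a fresh Poisson batch of mean
\[
\nu_l=C_2(L+3)^2\,2^{L-(L-l)/4},
\]
and measure $\hat F_l=\sum_k2^{-k}\hat g(2^k)$ on it. Announce discord if $\hat F_l>\theta_l/2$ for some $l$.

Put $p_l=720(l+3)^22^l\kappa/\nu_l$. If $p_l\le1$, then Lemma 4 applies to every term of $\hat F_l$. The standard deviation is a seminorm on observables, so
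\[
({\rm Var}\,\hat F_l)^{1/2}\le2\sqrt{p_l\theta_lF_l}+3p_l\theta_l .
\]
By Chebyshev's inequality, batch $l$ then errs with probability at most $100p_l$, both when $F_l=0$ and when $F_l>\theta_l$.

If $\delta=0$, all $F_l$ vanish and we may take $\kappa=1$. If $\delta\ge\epsilon$, Lemma 1 and Eq.(\ref{imp}) force $F_L>\theta_L$. Consider the least $l$ with $F_l>\theta_l$. Then $abv\le2^{L-l}$, by Eq.(\ref{imp}) at $l-1$, or by $v\le1$ if $l=0$. Lemma 1 now permits $\kappa=2\cdot2^{(L-l)/2}$, and it is enough that this one batch succeeds. In both cases the relevant batches have $p_l\le(1440/C_2)2^{-(L-l)/4}$, so the total error is below $1/10$ for a large universal $C_2$.

The mean number of copies is less than $7\nu_L$. Aborting when more than $70\nu_L$ are requested adds at most $1/10$ to the error. Since $L=O(\ln(ab/\epsilon))$, this is the stated bound.\hfill Q.E.D.

For the converse we perturb the maximally mixed state in random directions \cite{ow} and use a second-moment estimate, as in Ref.~\cite{owa}. A direct comparison with the maximally mixed state cannot give more than $ab/\epsilon^2$, because the purity reveals the perturbation. We therefore perturb under both hypotheses, match three moments, and exchange one block at a time in the manner of Lindeberg.

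{\it Proof of the lower bound } Let $b'=2\lfloor b/2\rfloor$. Let $B_x,B_z$ act as $\sigma_x\otimes I$ and $\sigma_z\otimes I$ on a $b'$-dimensional subspace of $B$, and as zero on its complement. On $\mathbb C^2\otimes B$ define the contractions
\[
Y_0=\frac{\sigma_z\otimes B_z}{\sqrt2},\qquad Y_1=\frac{\sigma_x\otimes B_x+\sigma_z\otimes B_z}2 .
\]
Put $q=\lceil a/4\rceil$ and $\lambda=48\epsilon<1/2$. Let $J_1,\ldots,J_q$ be the isometries $\mathbb C^2\to A$ formed by disjoint pairs of columns of a Haar unitary, and let $V_1,\ldots,V_q$ be independent Haar unitaries on $B$. For a string $\theta\in\{0,1\}^q$ consider the random state
\begin{equation}\label{hard}
\varrho_\theta=\frac{I+\lambda H}{ab},\quad H=\sum_i(J_i\otimes V_i)Y_{\theta_i}(J_i\otimes V_i)^\dagger .
\end{equation}
Here $\|H\|_\infty\le1$. For $\theta=0\ldots0$ the state has zero discord.

For $\theta=1\ldots1$ we have $\|H\|^2=qb'$. Take any $\chi$ of the form (\ref{zs}), let $\Pi$ be the dephasing in its basis, and put $m_k=\sum_i\|J_i^\dagger|k\rangle\|^2\le1$. The Bloch vector of $J_i^\dagger|k\rangle$ has length $\|J_i^\dagger|k\rangle\|^2$, so $\|\langle k|H|k\rangle\|\le m_k\sqrt{b'}/2$. As $\sum_km_k=2q$, we get $\|\Pi H\|^2\le qb'/2$. Therefore
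\[
2\|\varrho_\theta-\chi\|_1\ge\tr[(H-\Pi H)(\varrho_\theta-\chi)]\ge\frac{\lambda qb'}{2ab}\ge\frac\lambda{12},
\]
and $\delta(\varrho_\theta)\ge\epsilon$.

Now compare two strings that differ only at position $i$, and condition on all the other blocks. The two states are $\varrho_*+\Delta_0$ and $\varrho_*+\Delta_1$, where $\Delta_0,\Delta_1$ are the traceless contributions of block $i$ and $\varrho_*>0$ is fixed. The isometry $J_i$ is Haar distributed in a subspace $\mathcal S$ of dimension $a'>a/2$, and $\varrho_*=I/(ab)$ on $\mathcal S\otimes B$. Let $\Gamma$ be the difference of the two averaged $n$-copy states, and use $\|\Gamma\|_1^2\le\tr[\Gamma(\varrho_*^{-1})^{\otimes n}\Gamma]$. Terms that carry $\Delta$ on different sets of copies are orthogonal, so
\begin{equation}\label{chi}
\|\Gamma\|_1^2\le\sum_{j\ge1}\binom nj(ab)^j\left\|\E\Delta_1^{\otimes j}-\E\Delta_0^{\otimes j}\right\|^2 .
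\end{equation}
The law of $J_i$ is invariant under rotations of $\mathbb C^2$. Conjugation by $\sigma_y$ reverses the sign of $Y_0$ and $Y_1$, so the odd moments vanish. The same invariance removes the cross terms from $\E\Delta_1^{\otimes2}$. Since $B_x$ and $B_z$ are unitarily equivalent, the second moments agree. Only even $j\ge4$ remain.

For either type of block, $\|\E\Delta^{\otimes j}\|^2=\E(\tr\Delta\Delta')^j$ with $\Delta'$ an independent copy. Up to the factor $\lambda^2/(ab)^2$, $\tr\Delta\Delta'$ is a combination, of total weight at most 1, of products $\alpha\beta$ of a trace over $A$ and an independent trace over $B$. Each $\alpha$ is a signed sum of four squared overlaps of independent uniform unit vectors in $\mathcal S$. Such a squared overlap has $j$-th moment $j!(a'-1)!/(a'+j-1)!\le\min(1,j/a')^j$. Hence $(\E|\alpha|^j)^{1/j}\le8\min(j,a)/a$.

Each $\beta$ is a centered $2\sqrt b$-Lipschitz function of $V_i$. An $\ell$-Lipschitz function on the unitary group of dimension $b$, in the Hilbert-Schmidt metric, exceeds its mean by $y$ with probability at most $e^{-cby^2/\ell^2}$ \cite{meckes}. Hence $(\E|\beta|^j)^{1/j}\le C\sqrt j$.

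With $\binom nj\le(en/j)^j$ and $x=C_3n\lambda^2/(a^{3/2}b)$, for a universal $C_3$, the $j$-th term of Eq.(\ref{chi}) is therefore at most
\[
4x^j\min(j/a,a/j)^{j/2}\le4x^jj^2/a^2 .
\]
For $x\le1/2$ this gives $\|\Gamma\|_1\le Cx^2/a$. Averaging over the other blocks and exchanging all $q$ blocks in turn, we arrive at
\begin{equation}
\left\|\E\varrho_{1\ldots1}^{\otimes n}-\E\varrho_{0\ldots0}^{\otimes n}\right\|_1\le Cx^2 .
\end{equation}
A successful test requires the left side to be at least $2/3$. Thus $x\ge c$, which is the stated bound.\hfill Q.E.D.

The same lemmas make the criterion of Ref.~\cite{yu} quantitative. Lemma 2 and Eq.(\ref{gf}) give $w(t)\le t^2f$. Lemma 3 at $t=1/4$ and Lemma 1 then show that every state obeys
\begin{equation}\label{rob}
\delta(\varrho)^4\le C\,d_A^3d_B^2\ln d_A\,\left|\tr(W\varrho^{\otimes4})\right| .
\end{equation}
None of the three powers can be lowered, because the states (\ref{hard}) with $\theta=1\ldots1$ have $\delta\ge\lambda/48$ and $f=qb'^2\lambda^4/(ab)^4\le\lambda^4/(a^3b^2)$. The known dimension-free estimates for almost commuting matrices \cite{commuting} have exponents that deteriorate with the number of matrices, which here is $d_B^2$. The same states show why the copies should be measured jointly. Resolving so small a value of $f$ by averaging four-copy readouts with variance of order one would take of order $d_A^6d_B^4/\epsilon^8$ runs.

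The margin may also be stated in bits. Changing a state by $\delta$ in trace distance changes the conditional entropy of $B$ by at most $2\delta\log_2d_B+(1+\delta)h_2(\delta/(1+\delta))$, with $h_2$ the binary entropy \cite{winter}. So $D_A(\varrho)$ is at most twice this amount, and a discord of at least $D_0\le1$ is detected with $d_A^{3/2}d_B/D_0^2$ copies, up to logarithms.

For two qudits and fixed $\epsilon$, the cost of witnessing discord is thus $d^{5/2}$ up to logarithms. This exceeds the $d^2$ needed to witness correlations of any kind, yet it is smaller than the number of parameters, about $d^3$, of a state of the form (\ref{zs}). When $B$ is a qubit, about $d_A^{3/2}$ copies suffice, which for large $d_A$ is too few to learn even $\varrho_A$. Like $W$, the observables (\ref{obs}) are combinations of permutations of the copies of $A$ and of $B$, so they require no choice of basis. We have not bounded their gate complexity, and we leave open which of the logarithmic factors in the Theorem are necessary.

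\end{document}
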